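\documentstyle[preprint,aps]{revtex}

\begin{document}
\draft
\title{Hysteresis Loop Dynamic Exponent to Fifth Order in $6-\epsilon$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near six dimensions, the static exponents at the critical point of the
random--field hysteresis loop follow from the pure Ising model in two fewer
dimensions. The dynamic exponent $z$ does not. It has been known only through
$O(\epsilon^3)$, where $z=2+2\eta$. We express $z$, to all orders in
$\epsilon=6-d$, as a weighted sum over cuts of static diagrams, and evaluate
the sum through five loops. The relation $z=2+2\eta$ fails at fourth order:
$z=2+2\eta+0.017412\,\epsilon^4+0.003041\,\epsilon^5+O(\epsilon^6)$.
Both coefficients are obtained in closed form. We also show that $z-2$ is the
eigenvalue with which two samples of nearly equal disorder decorrelate under
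rescaling.
\end{abstract}

\narrowtext
The driven zero--temperature random--field Ising model has a critical disorder
at which the jump in its hysteresis loop shrinks to zero~\cite{hyster}. Dahmen
and Sethna~\cite{DS93} expanded the exponents at this point to first order in
$\epsilon=6-d$. They later argued that the static expansion agrees at every
order with that of the pure Ising model in $4-\epsilon$
dimensions~\cite{DS96}, as it does in equilibrium~\cite{PS}. This supplied
$\nu$, $\eta$, $\beta$ and $\delta$ through $O(\epsilon^5)$, and longer Ising
series are now available~\cite{Ising}. Functional renormalization group (RG)
calculations support the mapping for $d>d_{DR}\approx5.1$~\cite{BTT}, and the
avalanche correction to this fixed point has been computed at two
loops~\cite{TT}.

The mapping says nothing about the exponent $z$ that relates times to lengths,
$t\sim\xi^z$. The best result we know of is Krey's~\cite{Krey} (see also
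Ref.~\cite{BC}), adopted for hysteresis in Ref.~\cite{DS96}:
\begin{equation}
\label{krey}
z=2+2\eta+O(\epsilon^4).
\end{equation}
Here we carry $z$ two orders further, and find
\begin{eqnarray}
\label{main}
z&=&2+2\eta+\frac{5+24\zeta_3}{1944}\,\epsilon^4 \nonumber\\
&&+\left(\frac{901}{209952}+\frac{125\,\zeta_3}{8748}+\frac{\zeta_4}{108}
-\frac{20\,\zeta_5}{729}\right)\epsilon^5+O(\epsilon^6),
\end{eqnarray}
where $\zeta_k=\zeta(k)$. So $z=2+2\eta$ is not an exact scaling law. The
calculation rests on an all--orders formula, eq.~(\ref{allorders}), which
reduces the new terms to eighteen static diagrams.

We use the soft--spin model with relaxational dynamics. Once irrelevant terms
are dropped~\cite{DS93,DS96,BTT}, the deviation $\phi$ of the local field from
its critical value obeys
\begin{equation}
\label{eom}
\partial_t\phi=\nabla^2\phi-m^2\phi-\frac g6\phi^3+f+h ,
\end{equation}
where $f$ is Gaussian with $\langle f(x)f(y)\rangle=R^2\delta(x-y)$. We work
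at the critical point, order by order in $g$, in dimensional regularization.
Our results have the status usual for an $\epsilon$-expansion: they are
coefficients of a perturbative series about the fixed point of
Refs.~\cite{DS93,DS96}.

\paragraph{Formalism:}
Let $\phi[f]$ be the static solution of eq.~(\ref{eom}), and let
${\cal L}=-\nabla^2+m^2+g\phi^2/2$. Then
$\delta\phi(x)/\delta f(y)={\cal L}^{-1}(x,y)$, and the averaged response at
wave vector $p$ and frequency $\omega$ is
$\chi(p,\omega)=\langle({\cal L}-i\omega)^{-1}\rangle$. Expanding in $\omega$,
\begin{equation}
\chi^{-1}(p,\omega)=\chi^{-1}(p)-i\omega\,Y(p)+\ldots,\qquad
Y=\langle{\cal L}^{-2}\rangle/\chi^2 .
\end{equation}
At the critical point $\chi^{-1}\sim p^{2-\eta}$ and $Y\sim p^{2-\eta-z}$.

Now take two samples whose fields each have variance $R^2$, with
$\langle f_1(x)f_2(y)\rangle=\rho R^2\delta(x-y)$. Such pairs are a standard
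tool in the study of disorder chaos~\cite{chaos}. Define $D$ by
\begin{equation}
\langle\phi_1\phi_2\rangle(p)=R^2\chi(p)^2\,D(\rho,p).
\end{equation}
Gaussian integration by parts gives
\[
\partial_\rho\langle\phi_1(x)\phi_2(x')\rangle
=R^2\int d^dy\,\langle{\cal L}_1^{-1}(x,y)\,{\cal L}_2^{-1}(x',y)\rangle .
\]
At $\rho=1$ the samples coincide. Since ${\cal L}$ is symmetric, the integral
becomes $\langle{\cal L}^{-2}\rangle$. Thus
\begin{equation}
\label{ward}
Y(p)=\partial_\rho D(1,p),\qquad D(1,p)=\partial\chi^{-1}/\partial p^2 .
\end{equation}
The second equation is the known identity behind dimensional
reduction~\cite{PS}.

To display the $\rho$ dependence we use the Wiener (Hermite) expansion
\[
\phi=\chi*(f+F_3+F_5+\ldots).
\]
Here $*$ is convolution, and $F_n$ is normal ordered and of degree $n$ in $f$.
Different degrees are orthogonal, so
\begin{equation}
D(\rho,p)=\rho+\sum_{n=3,5,\ldots}\rho^n\,\langle F_nF_n\rangle(p)/R^2 .
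\end{equation}
A diagram for $\langle F_nF_n\rangle$ is an Ising self--energy graph cut into
two connected halves, one for each sample, with $n$ lines crossing the cut.

\paragraph{RG treatment:}
In six dimensions $\phi$ has dimension 1 and its response field $\hat\phi$ has
dimension 3. Neither sample acts on the other, so a vertex containing
$\phi_2$ must also contain $\hat\phi_2$, and likewise for sample 1. The only
divergent vertex linking the samples is therefore $\hat\phi_1\hat\phi_2$,
which renormalizes $\rho$. In minimal subtraction, let $Z_n(u)$ be the sum of
the counterterms of the diagrams with $n$ crossing lines, $u$ being the
renormalized value of $gR^2/(4\pi)^3$. Then $ZD$ is finite provided the bare
correlation $\rho_0$ satisfies
\begin{equation}
\label{Z}
Z\rho_0=\rho+\sum_nZ_n\rho^n,\qquad Z=1+\sum_nZ_n .
\end{equation}
By eq.~(\ref{ward}), $Z$ also renormalizes $\chi^{-1}$. Differentiating
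eq.~(\ref{Z}) at $\rho=1$ shows that $Y$ is renormalized by $1+\sum_nnZ_n$.

Anomalous dimensions are linear in the simple poles of the counterterms.
Define $\eta_n=-u\,\partial_u\,{\rm Res}_{\epsilon=0}Z_n$. At the fixed point
we then have $\eta=\sum_n\eta_n$ and $\eta+z-2=\sum_nn\eta_n$. Hence, to all
orders,
\begin{equation}
\label{allorders}
z=2+\sum_n(n-1)\,\eta_n=2+2\eta+2\eta_5+4\eta_7+\ldots
\end{equation}
Holding $\rho_0$ fixed in eq.~(\ref{Z}) gives the flow with length scale $l$,
\begin{equation}
\label{flow}
d\rho/d\ln l=\sum_n\eta_n\,(\rho^n-\rho).
\end{equation}
Its eigenvalue is $-\eta$ at $\rho=0$ and $z-2$ at $\rho=1$. The rate at which
nearly identical samples separate is thus fixed by the dynamic exponent.

A half with $n$ crossing lines needs at least $(n-1)/2$ vertices, so
$\eta_5=O(u^4)$ and $\eta_7=O(u^6)$. This explains eq.~(\ref{krey}) without
any integration. To obtain eq.~(\ref{main}) we need only $\eta_5$ at four and
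five loops.

\paragraph{Diagrams:}
We work in position space, with $e=\epsilon/2$, $X=|x|^2$, and measure
$dx=\Gamma(1-e)\,d^dx/\pi^{d/2}$. Constants can be absorbed into $u$, so that
an $L$-loop diagram carries $u^L$. The free response $G$, the free correlation
$C$, and the bubble $b$ are then
\begin{equation}
G=(1-e)X^{-2+e},\qquad C=G*G=X^{-1+e},\qquad b=GC .
\end{equation}
Let $\varphi=G*f$. We iterate the static equation and keep terms with at most
one internal contraction. With normal ordering understood,
\begin{eqnarray}
\label{F}
F_3&=&-\frac g6\varphi^3+\frac{g^2}2\varphi\,(b*\varphi^2),\nonumber\\
F_5&=&\frac{g^2}{12}\varphi^2(G*\varphi^3)
-g^3\Bigl[\frac14\varphi^2\,G*\bigl(\varphi\,(b*\varphi^2)\bigr)
+\frac1{12}(G*\varphi^3)(b*\varphi^2)\nonumber\\
&&+\frac16\varphi\;b*\bigl(\varphi\,(G*\varphi^3)\bigr)
+\frac18\int dx_1dx_2\,T\,\varphi_0\varphi_1^2\varphi_2^2\Bigr].
\end{eqnarray}
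Subscripts label vertices, vertex 0 is external, and the triangle is
\[
T=C_{01}G_{12}G_{02}+G_{01}C_{12}G_{02}+G_{01}G_{12}C_{02}.
\]

Through five loops, at least one half of $\langle F_5F_5\rangle$ is the $g^2$
term. Call its vertices $A$ (two legs) and $B$ (three legs); they are joined
by $G_{AB}$. There are ten ways to choose the two legs of the other half that
end on $A$. Each stands for $2!\,3!=12$ contractions, which cancels the $1/12$
of this half. At five loops there is also a factor 2 for exchanging the
halves. Collecting equal terms gives the diagrams and weights of Table~I.

Let $KR'\gamma$ be the pole part of a diagram $\gamma$ after its
subdivergences are subtracted. We define its value as
\[
[\gamma]=2L\;{\rm Res}_{e=0}\,KR'\gamma ,
\]
so that $\eta_n=\sum({\rm weight})\,[\gamma]\,u^L$.

All the diagrams diverge logarithmically, so we may set $p=0$ and use any
infrared cutoff~\cite{IRR}. We choose two vertices that do not lie in a common
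divergent subgraph and restrict their separation to $X<1$. Integrating over
the other vertices leaves $P(e)X^{-3+e+Le}$, and the last integral gives
\begin{equation}
\frac{NP(e)}{Le},\qquad N=\frac1{(1-e)(2-e)} .
\end{equation}
A diagram without subdivergences therefore has $[\gamma]=P(0)$. The basic
counterterms are $KR'b=1/(2e)$ and $KR'C^3=1/(4e)$.

\paragraph{Nested diagrams:}
The standard convolution of two powers of $X$ gives
\begin{eqnarray}
\label{chain}
&&G*X^{-a}=\frac{X^{1-a}}{(a-1)(3-e-a)},\qquad
G*X^{-3+e+ke}*G=c_kX^{ke}C,\nonumber\\
&&b*C=b_1X^eC,\qquad b*C^2=b_2X^eC^2,
\end{eqnarray}
where
\begin{eqnarray*}
&&1/c_k=ke\,(1+ke)\,[2-(k+1)e]\,[1-(k+1)e],\\
&&b_1=\frac1{2e(1-2e)(1+e)},\qquad
b_2=\frac{1-3e}{2e(1-2e)^2}\,[1+O(e^3)].
\end{eqnarray*}
As a first test, $\langle F_3F_3\rangle=u^2C^3/6-u^3C\,(b*C^2)+\ldots$, and
the three--loop term has
\[
k_3\equiv KR'\,C(b*C^2)=KN\left[\frac{b_2}{3e}-\frac1{4e^2}\right]
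=-\frac1{24e^2}+\frac1{48e}.
\]
This gives $\eta=u^2/6-u^3/8+\ldots$, the Ising result.

For the diagrams of class I we cut off the pair $(0,A)$, or $(1,A)$ for Ic.
Then
\begin{eqnarray}
KR'\,{\rm I}&=&KN\left[\frac{c_2}{4e}-\frac1{8e^2}\right],\nonumber\\
KR'\,{\rm Ia}&=&KN\left[\frac{b_2c_3}{5e}-\frac{c_2}{8e^2}
-\frac{k_3}{2e}\right],\nonumber\\
KR'\,{\rm Ib},\;KR'\,{\rm Ic}&=&KN\left[\frac{b_jc_2}{5e}-\frac{c_2}{8e^2}
-\frac{b_j}{12e^2}+\frac1{16e^3}\right],
\end{eqnarray}
with $j=2$ for Ib and $j=1$ for Ic. The residues are $1/32$, $17/3840$,
$-53/3840$ and $-149/3840$, in that order.

\paragraph{Wheels:}
Most of the remaining integrals are wheels: a cycle of vertices, each joined
by a spoke to a hub. We evaluate them in spherical harmonics, a form of the
Gegenbauer technique~\cite{Gegenbauer,BS}.

Put the hub at the origin. Say that $X^{-(2-e+w)/2}$, times a harmonic of
degree $\ell$, has label $w$, and set $n=\ell+2-e$. Convolution with $G$ takes
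label $w+2$ to label $w$ and multiplies by
\[
E(w)=4/(n^2-w^2).
\]
Writing $E=E(w)$ and $\hat E=E(w+2)$, convolution with $C$ takes $w+4$ to $w$
and multiplies by $E\hat E$. A spoke $X^{-a}$ raises the label by $2a$. The
spoke held at unit length may be given whatever exponent returns the label to
its starting value. The wheel is then a trace, and dividing out the integral
over $\ln|x|$ gives
\begin{equation}
\label{trace}
2NP=\sum_{\ell\ge0}
\frac{2n\,\Gamma(n+2-e)}{\Gamma(n-1+e)\,\Gamma(5-2e)}
\int_{{\rm Re}\,w=-1}\frac{dw}{2\pi i}\;\Phi .
\end{equation}
Here $\Phi$ is the product of the factors around the rim, and the ratio of
Gamma functions counts the harmonics of degree $\ell$.

At $e=0$ we denote the right side by $\{\Phi\}$. Then $n=2,3,\ldots$, and the
multiplicity is $n^2q/12$ with $q=n^2-1$. The reflection $w\to-2-w$ exchanges
$E$ and $\hat E$. Taking residues in $w$,
\begin{eqnarray}
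\label{sums}
\{E^2\hat E^2\}&=&\sum\Bigl[\frac{10}{3nq}+\frac8{3nq^2}\Bigr]=1,\nonumber\\
\{E^3\hat E^2\}&=&\sum\Bigl[\frac{8n}{q^3}+\frac8{3nq^2}+\frac1{n^3q}\Bigr]
=\zeta_3-\frac13\equiv P_0,\nonumber\\
\{E\hat E^3\}&=&\sum\Bigl[\frac{8n}{3q^2}+\frac2{3nq}-\frac4{3nq^2}
-\frac1{n^3q}\Bigr]=P_0,\nonumber\\
\{E^3\hat E^3\}&=&\sum\Bigl[\frac{32n}{q^4}+\frac8{nq^3}
+\frac2{n^3q^2}\Bigr]=1,\nonumber\\
\{E\hat E^4\}&=&P_0-\sum\Bigl[\frac{16}{3nq^3}+\frac{16}{3n^3q^2}
+\frac{10}{3n^5q}\Bigr]=\frac{10\zeta_5-7\zeta_3}3,\nonumber\\
\{E^2\hat E^4\}&=&1-\sum\Bigl[\frac{32}{3nq^4}+\frac8{n^3q^3}
+\frac{10}{3n^5q^2}\Bigr]=\frac{1+10\zeta_3-10\zeta_5}3,\nonumber\\
\{E^4\}&=&\frac{10}3\sum\frac q{n^5}=\frac{10}3(\zeta_3-\zeta_5),\nonumber\\
\{wE^3\hat E^2\}&=&-\sum\Bigl[\frac{8n}{q^3}+\frac4{3nq^2}\Bigr]
=\frac53-2\zeta_3,\nonumber\\
\{wE^4\hat E^2\}&=&-\frac23\{E^3\hat E^3\}=-\frac23 .
\end{eqnarray}
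By repeated use of $n^2-q=1$, these sums reduce to zeta values and to
\[
\sum\frac1{nq}=\frac14,\quad\sum\frac n{q^2}=\frac5{16},\quad
\sum\frac n{q^3}=\frac{\zeta_3}4-\frac7{32},\quad
\sum\frac n{q^4}=\frac{45}{256}-\frac{\zeta_3}8 .
\]

Diagrams II and III have no subdivergences. For both we fix the pair $(1,B)$,
and we shall need the coefficient $P'$ in $2NP(e)=P(0)+eP'+\ldots$. Diagram
III is the square of $G*C^2$, so $P_{\rm III}=[(1-2e)(1+e)]^{-2}$. Thus
$[{\rm III}]=1$ and $P'_{\rm III}=7/2$.

Diagram II is a wheel with hub $B$. Following the rim in the order
$1\to A\to0\to1$,
\[
\Phi=(1-e)\,E(w+2e)\,E(w+2+2e)\,E(w)\,E(w+2)\,E(w-2e).
\]
Hence $[{\rm II}]=\{E^3\hat E^2\}=P_0$. The summand of $\{E^3\hat E^2\}$ can
be rewritten as
\[
t(n)=\frac1{(n-1)^3}+\frac1{(n+1)^3}-\frac1{n^3}+\frac{2n}{3q^2}
-\frac5{3nq}.
\]
Let $h_n=H_{n+1}+H_{n-2}$, where $H_k$ is the harmonic number. Expanding
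eq.~(\ref{trace}) to first order in $e$ gives
\begin{equation}
P'_{\rm II}=-P_0+2\{E^3\hat E\hat E'\}
+\sum\Bigl[\Bigl(\frac{25}6-h_n\Bigr)t(n)-t'(n)\Bigr].
\end{equation}
Since $E'=wE^2/2$, integration by parts gives
$\{E^3\hat E\hat E'\}=-\frac34\{wE^4\hat E^2\}=\frac12$. Also
$\sum t'=\frac7{16}-3\zeta_4$. Using $\sum H_k/k^3=\frac54\zeta_4$, the five
terms of $t$ contribute to $\sum h_nt$ the amounts
\begin{eqnarray*}
&&\frac32\zeta_4+\frac32\zeta_3-\frac54\zeta_2+\frac{19}{16},\qquad
\frac32\zeta_4+\frac32\zeta_3+\frac54\zeta_2-\frac{21}4,\\
&&-\frac32\zeta_4-2\zeta_3+\frac72,\qquad\frac12,\qquad-\frac{25}{24}.
\end{eqnarray*}
Their total is $\frac32\zeta_4+\zeta_3-\frac{53}{48}$, and therefore
\begin{equation}
\label{Pprime}
P'_{\rm II}=\frac{13}6\zeta_3+\frac32\zeta_4+\frac{11}{18}.
\end{equation}

We checked this by an independent method. With $(1,B)$ fixed, II is a
two--loop propagator integral with integer momentum--space indices. The
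triangle rule~\cite{IBP} reduces it to
\[
P_{\rm II}=\frac1{2e^3(1+e)(3-2e)}
\left[\frac{1+e+2e^2}{1-4e^2}\,{\cal G}
-\frac{1+3e^2-2e^3}{(1-2e)(1+e)}\right],
\]
where
\[
{\cal G}=\frac{\Gamma(1-e)\Gamma(1+e)^2\Gamma(1-3e)}
{\Gamma(1-2e)^2\Gamma(1+2e)}=1+6\zeta_3e^3+9\zeta_4e^4+\ldots
\]
Its expansion reproduces both $P_0$ and eq.~(\ref{Pprime}).

\paragraph{Bubble insertions:}
The five--loop diagrams of classes II and III have a single subdivergence, the
bubble. Shrinking it gives II or III. We fix $B$ together with vertex 1 for
IIa and IIIa, and with vertex 2 otherwise; in each case the pair becomes
$(1,B)$ when the bubble shrinks.

Write $b=\delta/(2e)+b_R$, and let $P_R$ be the finite integral with $b_R$ in
place of $b$, at $e=0$. With $P(e)$ the integral for the four--loop parent,
\begin{equation}
\label{bubble}
KR'\gamma=K\left[\frac{NP(e)}{2e}\Bigl(\frac1{5e}-\frac1{4e}\Bigr)
+\frac{P_R}{10e}\right],\qquad[\gamma]=P_R-\frac{P'}8 .
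\end{equation}

Convolution with $b_R$ multiplies a function of label $w$ by
$\Lambda(w)+\frac12\ln X$, where
\[
\Lambda(w)=1-\gamma_E-\frac12\psi\Bigl(\frac{n+w}2\Bigr)
-\frac12\psi\Bigl(1+\frac{n-w}2\Bigr).
\]
This follows by expanding the convolution of $b$ with a power times a
harmonic. In particular, $b_R$ multiplies each of $C$ and $G=C^2$ by
$(1+\ln X)/2$.

In IIIa, IIIb and IIIc the bubble is in series with a line. By
eq.~(\ref{chain}), $G*(X^{-2}\ln X)$ vanishes at $X=1$, so $P_R=1/2$ in all
three cases.

In IIa--IId the bubble is in series with the lines $1B$, $01$, $0B$ and $0A$
of II, respectively. Thus $P_R=(P_0+I_{ij})/2$, where $I_{ij}$ is the integral
II with $\ln X_{ij}$ inserted. Clearly $I_{1B}=0$. The others follow by
differentiating with respect to the exponent of a spoke. With hub $B$, and
using the symmetry $(0,1)\leftrightarrow(A,B)$,
\begin{eqnarray*}
I_{0B}&=&-2\{E^2E'\hat E^2\}=-\{wE^4\hat E^2\}=2/3,\\
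I_{01}=I_{AB}&=&-2\{E\hat E\,(E^2\hat E)'\}=1/3 .
\end{eqnarray*}
With hub 0 the same diagram is $\{E\hat E^3\}$, and
\[
I_{0A}-I_{0B}=2\{E\hat E^2\hat E'\}=-\frac13\{wE^2\hat E^3\}=\frac13 .
\]
The last step uses the reflection and eq.~(\ref{sums}). Hence $I_{0A}=1$. As a
check, hub 0 also gives $I_{01}-I_{0B}=-2\{E\hat E^2\hat E'\}=-1/3$, in
agreement with hub $B$.

Diagram IIe is a wheel with hub $B$ and the bubble on its rim. It differs from
IIb only in that a spoke $X^{-1}$ acts just before the bubble instead of just
after it. This replaces $\Lambda(w)$ by $\Lambda(w+2)=\Lambda(w)+wE/2$. After
vertex 0 is integrated out, IIId is related in the same way to IIIc. Therefore
\begin{eqnarray}
P_R({\rm IIe})&=&\frac{P_0}2+\frac16+\frac12\{wE^4\hat E^2\}
=\frac{P_0}2-\frac16,\nonumber\\
P_R({\rm IIId})&=&\frac12+\frac12\{wE^3\hat E^2\}=\frac43-\zeta_3 .
\end{eqnarray}

\paragraph{Triangles:}
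The last three diagrams have no subdivergences, so we set $e=0$. Diagram Ta is
a wheel with hub 1. The three terms of $T$ give
\[
[{\rm Ta}]=\{E^2\hat E^3\}+\{E\hat E^4\}+\{E^2\hat E^4\}=2\zeta_3 .
\]
In Tb we integrate over $A$ using $G*C^2=C$. This leaves a wheel with hub $B$,
and
\[
[{\rm Tb}]=2\{E^3\hat E\}+\{E^2\hat E^2\}=2\zeta_3+\frac13 .
\]

Diagram Tc is not a wheel, but conformal completion~\cite{BS} turns it into a
sum of wheels. Add a vertex $\infty$, joined to each old vertex by a line whose
exponent brings the total at that vertex to 6. For a diagram without
subdivergences, deleting any one vertex of this completed graph gives the same
$P(0)$.

In the term of $T$ containing $C_{01}$, vertex 2 already has total 6. Deleting
vertex 1 leaves a wheel with hub $B$ and rim $2\to A\to\infty\to0\to2$. The rim
lines are $C,G,G,G$, and the spoke exponents at $2,A,\infty,0$ are $1,2,1,1$.
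Its value is $\{E\hat E^4\}$. The term containing $C_{02}$ is the same by
symmetry.

For the term containing $C_{12}$, convolve the star--triangle relation
$\int dx_0\,G_{01}G_{02}G_{0B}=C_{12}C_{1B}C_{2B}$ with $G$ in $x_B$. This
gives
\[
\int dx_0\,G_{01}G_{02}C_{0B}=C_{12}\int dx_0\,C_{01}C_{02}G_{0B}.
\]
After this substitution $B$ has total 6. Deleting vertex 1 leaves a wheel with
hub 2, four rim lines $G$, and four spokes of exponent 1. Its value is
$\{E^4\}$. Altogether,
\[
[{\rm Tc}]=2\{E\hat E^4\}+\{E^4\}=(10\zeta_5-4\zeta_3)/3 .
\]

\paragraph{Exponents:}
The four--loop entries of Table~I sum to $\frac5{48}+\frac12\zeta_3$. At five
loops, classes I, II, III and T contribute
\[
\frac{25}{192},\qquad\frac{19}{24}-\frac{11}8\zeta_3+\frac98\zeta_4,\qquad
\zeta_3-\frac{49}{48},\qquad-\frac16-\frac53\zeta_3-\frac{10}3\zeta_5 .
\]
Thus
\begin{equation}
\label{eta5}
\eta_5=\Bigl(\frac5{48}+\frac{\zeta_3}2\Bigr)u^4
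-\Bigl(\frac{17}{64}+\frac{49}{24}\zeta_3-\frac98\zeta_4
+\frac{10}3\zeta_5\Bigr)u^5+O(u^6).
\end{equation}
The fixed point is that of the Ising model,
$u^*=\epsilon/3+17\epsilon^2/81+\ldots$. Substituting it into
eq.~(\ref{eta5}) and using eq.~(\ref{allorders}) gives eq.~(\ref{main}).
Inserting the five--loop series for $\eta$~\cite{Ising}, we obtain
\begin{eqnarray}
z&=&2+\frac{\epsilon^2}{27}+\frac{109\,\epsilon^3}{2916}
+\left(\frac{8027}{314928}-\frac{5\zeta_3}{243}\right)\epsilon^4\nonumber\\
&&+\left(\frac{467473}{34012224}-\frac{17\zeta_3}{729}-\frac{5\zeta_4}{324}
+\frac{20\zeta_5}{243}\right)\epsilon^5+O(\epsilon^6).
\end{eqnarray}
Table~II lists the numerical coefficients. The new fourth--order term is
slightly larger in magnitude than that of $2\eta$ and has the opposite sign.
The two--sample flow~(\ref{flow}) is also determined through $O(\epsilon^5)$:
\[
d\rho/d\ln l=\eta\,(\rho^3-\rho)+\eta_5\,(\rho^5-\rho^3).
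\]

These series describe the fixed point at which avalanches are irrelevant.
According to Ref.~\cite{BTT} it controls the hysteresis loop only for
$d>d_{DR}$, so we make no prediction for three dimensions. The dynamics is the
zero--temperature relaxation of eq.~(\ref{eom}); at nonzero temperature,
equilibrium relaxation is activated~\cite{BT}. Finally, $\rho$ is a
coarse--grained correlation. Small avalanches may make its relation to the
microscopic one nonanalytic, and we have not computed that relation.

For the pure Ising model, dynamics requires a new set of integrals over time.
Here the problem stays static at every order, and the part already contained
in $\eta$ never has to be recomputed. The next term in $z$ requires only the
five-- and seven--line cuts of the six--loop self--energy graphs.

\begin{table}
\begin{tabular}{llcc}
diagram & lines, besides $G_{AB}$ & weight & value\\ \hline
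I & $G_{01}\,C_{0A}^2C_{1B}^3$ & $1/12$ & $1/4$\\
II & $G_{01}\,C_{0A}C_{0B}C_{1A}C_{1B}^2$ & $1/2$ & $P_0$\\
III & $G_{01}\,C_{0B}^2C_{1A}^2C_{1B}$ & $1/4$ & $1$\\ \hline
Ia & $G_{01}b_{12}\,C_{0A}^2C_{1B}C_{2B}^2$ & $-1/2$ & $17/384$\\
Ib & $b_{01}G_{02}\,C_{1A}^2C_{2B}^3$ & $-1/6$ & $-53/384$\\
Ic & $b_{01}G_{12}\,C_{0A}C_{1A}C_{2B}^3$ & $-1/3$ & $-149/384$\\ \hline
IIa & $G_{01}b_{12}\,C_{0A}C_{0B}C_{1A}C_{2B}^2$ & $-1$ & $V$\\
IIb & $b_{01}G_{02}\,C_{1A}C_{1B}C_{2A}C_{2B}^2$ & $-1$ & $V+1/6$\\
IIc & $b_{01}G_{12}\,C_{0B}C_{1A}C_{2A}C_{2B}^2$ & $-1$ & $V+1/3$\\
IId & $b_{01}G_{12}\,C_{0A}C_{1B}C_{2A}C_{2B}^2$ & $-1$ & $V+1/2$\\
IIe & $G_{01}b_{12}\,C_{0A}C_{0B}C_{1B}C_{2A}C_{2B}$ & $-2$ & $V-1/6$\\ \hline
IIIa & $G_{01}b_{12}\,C_{0B}^2C_{1B}C_{2A}^2$ & $-1/2$ & $1/16$\\
IIIb & $b_{01}G_{02}\,C_{1B}^2C_{2A}^2C_{2B}$ & $-1/2$ & $1/16$\\
IIIc & $b_{01}G_{12}\,C_{0B}C_{1B}C_{2A}^2C_{2B}$ & $-1$ & $1/16$\\
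IIId & $G_{01}b_{12}\,C_{0B}^2C_{1A}C_{2A}C_{2B}$ & $-1$ &
$43/48-\zeta_3$\\ \hline
Ta & $T\,C_{0A}C_{1A}C_{1B}C_{2B}^2$ & $-1$ & $2\zeta_3$\\
Tb & $T\,C_{0B}C_{1A}^2C_{2B}^2$ & $-1/2$ & $2\zeta_3+1/3$\\
Tc & $T\,C_{0B}C_{1A}C_{1B}C_{2A}C_{2B}$ & $-1$ & $(10\zeta_5-4\zeta_3)/3$\\
\end{tabular}
\caption{{\bf Diagrams with five crossing lines.} The first three have four
loops and the rest five. Here $P_0=\zeta_3-1/3$ and
$V=P_0/2-P'_{\rm II}/8$. In each of classes I--III the five--loop weights sum
to $-12$ times the four--loop weight, as required by four vertices with three
bubble channels each.}
\end{table}

\begin{table}
\begin{tabular}{lrrrrrr}
exponent & $\epsilon^0$ & $\epsilon^1$ & $\epsilon^2$ & $\epsilon^3$ &
$\epsilon^4$ & $\epsilon^5$\\ \hline
$2+2\eta$ & 2 & 0 & 0.037037 & 0.037380 & $-0.016658$ & 0.051313\\
$z$ & 2 & 0 & 0.037037 & 0.037380 & 0.000755 & 0.054354\\
$\nu z$ & 1 & 0.1667 & 0.1049 & $-0.0163$ & 0.1469 & $-0.4059$\\
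\end{tabular}
\caption{{\bf Dynamic exponents for the hysteresis critical point.} The
characteristic time diverges as $|R-R_c|^{-\nu z}$. The series for $\eta$ and
$\nu$ are those of Ref.~\protect\cite{Ising}. The last two columns for $z$ and
$\nu z$ are new.}
\end{table}

\begin{references}
\bibitem{hyster} J.~P. Sethna, K.~Dahmen, S.~Kartha, J.~A. Krumhansl,
B.~W. Roberts, and J.~D. Shore, Phys. Rev. Lett. {\bf 70}, 3347 (1993).
\bibitem{DS93} K.~Dahmen and J.~P. Sethna, Phys. Rev. Lett. {\bf 71}, 3222
(1993).
\bibitem{DS96} K.~Dahmen and J.~P. Sethna, Phys. Rev. B {\bf 53}, 14872
(1996).
\bibitem{PS} A.~Aharony, Y.~Imry, and S.-k. Ma, Phys. Rev. Lett. {\bf 37},
1364 (1976); G.~Parisi and N.~Sourlas, {\it ibid.} {\bf 43}, 744 (1979).
\bibitem{Ising} H.~Kleinert, J.~Neu, V.~Schulte-Frohlinde, K.~G. Chetyrkin,
and S.~A. Larin, Phys. Lett. B {\bf 272}, 39 (1991); {\bf 319}, 545(E) (1993).
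For higher orders see M.~V. Kompaniets and E.~Panzer, Phys. Rev. D {\bf 96},
036016 (2017), and O.~Schnetz, arXiv:2212.03663.
\bibitem{BTT} I.~Balog, G.~Tarjus, and M.~Tissier, Phys. Rev. B {\bf 97},
094204 (2018).
\bibitem{TT} G.~Tarjus and M.~Tissier, arXiv:1510.01718.
\bibitem{Krey} U.~Krey, J. Phys. C {\bf 17}, L545 (1984); {\bf 18}, 1455
(1985).
\bibitem{BC} D.~Boyanovsky and J.~L. Cardy, Phys. Rev. B {\bf 27}, 5557
(1983).
\bibitem{chaos} M.~Alava and H.~Rieger, Phys. Rev. E {\bf 58}, 4284 (1998).
A two--sample RG for pinned elastic systems is given by P.~Le~Doussal, Phys.
Rev. Lett. {\bf 96}, 235702 (2006). For Gaussian interpolation and Hermite
expansions in this setting see S.~Chatterjee, {\it Superconcentration and
Related Topics} (Springer, 2014).
\bibitem{IRR} A.~A. Vladimirov, Theor. Math. Phys. {\bf 43}, 417 (1980).
\bibitem{Gegenbauer} K.~G. Chetyrkin, A.~L. Kataev, and F.~V. Tkachov, Nucl.
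Phys. B {\bf 174}, 345 (1980).
\bibitem{BS} O.~Schnetz, arXiv:0801.2856; M.~Borinsky and O.~Schnetz,
arXiv:2105.05015 and arXiv:2206.10460. The last two treat wheels, completion,
and six--dimensional periods of the kind met in eq.~(\ref{sums}).
\bibitem{IBP} K.~G. Chetyrkin and F.~V. Tkachov, Nucl. Phys. B {\bf 192}, 159
(1981).
\bibitem{BT} I.~Balog and G.~Tarjus, Phys. Rev. B {\bf 91}, 214201 (2015).
\end{references}

\end{document}
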